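\documentclass{amsart}

\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=1in, bottom=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\fr}{\mathrm{fr}}
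\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}

\title{Stability conditions and compactified Jacobians of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected reduced projective curve with arbitrary singularities. A compactified Jacobian of $X$ is an open substack of the stack of rank one torsion-free sheaves that has a proper good moduli space. Each V-stability condition on the dual graph of $X$ defines a compactified Jacobian. We show that, for any smoothing of $X$, these are exactly the compactified Jacobians that occur as limits of the Jacobian of the generic fiber. This answers questions of Fava, Pagani, and Viviani, whose classification applies to nodal curves. We also characterize these compactified Jacobians without reference to a smoothing, so the classification covers every connected reduced curve. Finally, we show that they are always connected, which was open even for the classical compactified Jacobians. The proofs reduce the problem to subdivisions of matroid polytopes.
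\end{abstract}
\maketitle

\section{Introduction}

A \textit{compactified Jacobian} of a connected reduced projective curve $X$ is an open substack of the stack of rank one torsion-free sheaves of Euler characteristic $\chi$ that has a proper good moduli space. Let $G$ be the dual graph of $X$. A \textit{V-stability condition} $\s$, or \textit{stability condition} for short, attaches an integer $\s_W$ to each biconnected set $W$ of vertices of $G$, with a constraint for each partition of $G$ into two or three biconnected sets. Fava, Pagani, and Viviani \cite{FPV1} showed that the sheaves $I$ satisfying $\chi(I_W)\geq \s_W$ for all such $W$ form a compactified Jacobian $\J(\s)$. This construction includes the classical compactified Jacobians of Oda and Seshadri \cite{OS}, Caporaso \cite{Cap}, Simpson \cite{Sim}, and Esteves \cite{Est}, as well as those that Crepeau \cite{Cre} obtains from subdivisions of Lawrence polytopes. It does not include all connected compactified Jacobians \cite{PT1, Viv}.

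For nodal curves, the role of stability conditions is explained by a completeness theorem. A compactified Jacobian is \textit{smoothable along} a one-parameter smoothing of $X$ if, together with the Jacobian of the generic fiber, it forms a family with a proper good moduli space. When $X$ is nodal, the $\J(\s)$ are exactly the compactified Jacobians that are smoothable along every smoothing. This is due to Pagani and Tommasi \cite{PT2} and Viviani \cite{Viv} in the fine case, where one smoothing is enough, and to Fava, Pagani, and Viviani \cite{FPV2} in general. It is the basis of the classification of compactified universal Jacobians in \cite{FPV3}. Open Question (1) of \cite{FPV2} asks whether the theorem extends to other singularities, for instance to planar ones. Open Question (2) asks whether a single regular smoothing of a nodal curve is always enough. Our first main result answers both, with no assumption on the singularities, the smoothing, or the characteristic.

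\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $X$ be a connected reduced projective curve, and let $\X$ be any smoothing of $X$. Then $\s\mapsto\J(\s)$ is a bijection from the stability conditions on $G$ to the compactified Jacobians of $X$ that are smoothable along $\X$. Its inverse is given by $\s_W=\min_{I\in\J}\chi(I_W)$.
\end{introthm}

Some reduced curves have no smoothing, and Open Question (3) of \cite{FPV1} asks whether stability conditions form a complete theory for reduced curves in any sense. Call a connected partial normalization $X'\to X$ \textit{tree-like} if the generalized Jacobian of $X'$ is an abelian variety. For a nodal curve, these correspond to the spanning trees of the dual graph. Our second main result says that any one of them detects the compactified Jacobians $\J(\s)$.

\begin{introthm}[Theorems \ref{thm:index} and \ref{thm:main}]\label{thm:B}
Let $\J$ be a compactified Jacobian of a connected reduced projective curve $X$, and let $X'\to X$ be tree-like. The number $\iota(\J)$ of connected components of the locus of sheaves in $\J$ that are pushed forward from $X'$ does not depend on $X'$. We have $\iota(\J)=1$ if and only if $\J=\J(\s)$ for a stability condition $\s$, which is then unique.
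\end{introthm}

The connectedness of $\J(\s)$ is known when $X$ has planar singularities \cite{MRV, FPV1}. For general reduced curves, the introduction of \cite{FPV1} records it as a well-known open problem, even for classical compactified Jacobians. Our third main result settles it.

\begin{introthm}[Theorem \ref{thm:connected}]\label{thm:C}
For every connected reduced projective curve and every stability condition $\s$, the stack $\J(\s)$ and its good moduli space are nonempty and connected.
\end{introthm}

The proofs for nodal curves study the finitely many orbits of the generalized Jacobian on $\J$. In general there are infinitely many orbits, and line bundles need not be dense in $\J$. We instead pull $\J$ back to a space of lattices at the singular points, as in \cite{Lau}, and count the connected components of the result. A theorem of Horrocks \cite{Hor} lets us pass to the fixed locus of a unipotent group, which is a union of products of Grassmannians. There, membership in $\J$ is a valuation on matroid polytopes. This step uses the $K$-classes of Fink and Speyer \cite{FS}. The idea of testing an open set with a proper quotient against classes of orbit closures comes from Heinloth and Zhang \cite{HZ}. A covering space argument then compares different polyhedral subdivisions, including the tilings produced by a smoothing, which are local analogues of those of Amini and Esteves \cite{AE}. We use the construction of $\J(\s)$ from \cite{FPV1}, but not the classification for nodal curves.

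We leave open the classification of the connected compactified Jacobians with $\iota(\J)>1$, such as the non-smoothable examples of \cite{PT1}.

\section{Preliminaries}

\subsection{Curves and sheaves}
We work over an algebraically closed field $k$ of any characteristic. Points are $k$-points unless another ring is named, and $\pi_0$ denotes the set of connected components. Fix an integer $\chi$ and a connected reduced projective curve $X$, with irreducible components $X_v$ for $v\in V$. The \textit{dual graph} $G$ has vertex set $V$, and $v$ is adjacent to $w$ when $X_v$ meets $X_w$. Edge multiplicities will play no role. We write $\BCon(G)$ for the set of nonempty proper subsets $W\subset V$ such that $W$ and $W^c$ both induce connected subgraphs.

Let $\TF_X$ be the stack of rank one torsion-free sheaves on $X$ with Euler characteristic $\chi$. For $W\subseteq V$, let $I_W$ be the restriction of $I$ to $\bigcup_{v\in W}X_v$ modulo torsion. The function $I\mapsto\chi(I_W)$ is constructible, and the conditions $\chi(I_W)\leq j$ are closed. The connected group $\Pic^0(X)$ of line bundles of multidegree zero acts on $\TF_X$ and preserves these functions.

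Throughout, $R$ is a discrete valuation ring with residue field $k$, uniformizer $\varpi$, and fraction field $K$. We put $R_e=R[\varpi^{1/e}]$ and normalize valuations by $\val\varpi=1$. Let $\X$ be a flat projective family over $R$ with special fiber $X$. It is a \textit{smoothing} if its generic fiber is smooth. If $R$ is complete, we can choose sections $\sigma_v$ of $\X$ through smooth points of $X$ on each $X_v$. A \textit{framing} of a family $\mathcal I$ of rank one torsion-free sheaves is a choice of generator of each $\sigma_v^*\mathcal I$. Framed sheaves form a torsor $\TF^\fr_{\X}\to\TF_{\X}$ under the torus
\[T\coloneqq\Gm^V.\]
An endomorphism of a rank one torsion-free sheaf is a scalar on each component, so framed sheaves have no automorphisms and $\TF^\fr_\X$ is an algebraic space. We define $\TF_X^\fr$ in the same way.

\begin{lem}\label{lem:framed}
A $K$-point of $\TF^\fr_\X$ has at most one extension to an $R$-point. In particular, $\TF^\fr_X$ is separated.
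\end{lem}
\begin{proof}
View two extensions as subsheaves of their common generic fiber. Near a smooth point of $X$ on $X_v$, both are invertible, so they differ by a factor $\varpi^{n_v}$ that depends only on $v$. The framings force $n_v=0$. The two sheaves then agree away from finitely many closed points, at which both have depth two. Hence they are equal. For the last claim, apply this to constant families over algebraically closed extensions of $k$.
\end{proof}

\subsection{Polytopes and torus orbits}\label{subsec:orbits}
Let $B$ be a finite set. For $a\in\R^B$ and $J\subseteq B$, put $a(J)=\sum_{b\in J}a_b$. For a polytope $P\subset\R^B$, we denote its indicator function by $\one_P$, its relative interior by $P^\circ$, and the face on which $\langle n,\cdot\rangle$ is largest by $P_n$. Our subdivisions contain all faces of their cells. The function $\one_{P^\circ}$ is an integer combination of the indicator functions of the faces of $P$. Therefore, if $P$ is subdivided, then $\one_P$ is an integer combination of the indicator functions of the cells.

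A family of subsets of $B$ is \textit{laminar} if any two members are nested or disjoint. Its incidence matrix is totally unimodular, so a polytope defined by integer bounds on the sums $a(J)$, for $J$ in a laminar family, has integral vertices \cite{Sch}.

Suppose that $\Gm^B$ acts linearly on a projective space. The \textit{weight polytope} $P(z)$ of a point $z$ is the convex hull of the weights $a$ whose component $z_a$ is nonzero. The orbits in the orbit closure of $z$ correspond to the faces of $P(z)$. Let $K=k((\varpi))$ and let $y$ be a $K$-point. For $n\in\Q^B$, the limit of $\varpi^{-n}y$ at $\varpi=0$ has as its weight polytope the convex hull of the weights that maximize $\langle n,a\rangle-\val y_a$. These polytopes are the cells of the regular subdivision of $P(y)$ with heights $\val y_a$ (see, e.g., \cite{Kap}).

\subsection{Good quotients and fixed points}
Let $T$ act on an algebraic space $Z$ of finite type over $k$ or $R$. A \textit{good quotient} is an affine invariant morphism $\rho:Z\to Y$ with $\cO_Y=(\rho_*\cO_Z)^T$. Equivalently, $Y$ is a good moduli space of $[Z/T]$. We use the following properties \cite{Alp}. Good quotients commute with base change. The map $\rho$ is surjective, and it sends disjoint closed invariant sets to disjoint closed sets. Each fiber contains one closed orbit, which lies in the closure of every orbit in that fiber. If $Z'\to Z$ is finite and equivariant, then $Z'$ has a good quotient that is finite over $Y$.

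\begin{lem}\label{lem:twist}
Suppose that $Z$ has a good quotient $Y$ that is proper over $R$, and let $y\in Z(K)$. Then the set of $n\in\Q^V$ such that $\varpi^ny$ extends to an $R_e$-point of $Z$ for some $e$ is nonempty and convex in $\Q^V$.
\end{lem}
\begin{proof}
The point $\rho(y)$ extends uniquely to an $R$-point of $Y$, and any extension of $\varpi^ny$ lies over it. After base change we may assume $Z=\Spec\mathcal A$, where $\mathcal A$ is $\Z^V$-graded and $\mathcal A_0=R$. Choose finitely many homogeneous generators, and let $f_i$, of weight $w_i$, be those with $f_i(y)\neq0$. Then $\varpi^ny$ extends if and only if $\val f_i(y)+\langle w_i,n\rangle\geq0$ for all $i$, which is a convex condition. If $\sum m_iw_i=0$ with integers $m_i\geq0$, then $\prod f_i^{m_i}\in R$, so $\sum m_i\val f_i(y)\geq0$. By Farkas' lemma the inequalities have a rational solution.
\end{proof}

\begin{thm}[\cite{Hor}]\label{thm:horrocks}
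If a smooth connected unipotent group acts on a proper $k$-scheme $Y$, then its fixed locus meets each connected component of $Y$ in a nonempty connected set.
\end{thm}
\begin{proof}
We recall the standard argument (compare \cite{Fog}), which works in all characteristics. By induction we may take the group to be $\mathbb G_a$. Fixed points exist by Borel's theorem. Join two fixed points in the same component by a connected curve, and take the limit of its translates at $\infty\in\mathbb P^1$. The limit is a connected invariant curve through both points. Each of its irreducible components is fixed pointwise or has exactly one fixed point, and the points where components meet are fixed. So its fixed locus is connected.
\end{proof}

\subsection{A covering lemma}

\begin{lem}\label{lem:covering}
Let $L\subseteq\R^m$ be a linear subspace, with projection $p:\R^m\to\R^m/L$. Let $\Gamma_1,\dots,\Gamma_r$ be finite unions of closed polyhedral cones, each of which meets every fiber of $p$ in a nonempty convex set. Let $\Sigma\subseteq\R^m$ be a closed set that, near each $n\in\Sigma$, agrees with some $n+\Gamma_i$. Then $\pi_0(\Sigma\cap L)\to\pi_0(\Sigma)$ is a bijection.
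\end{lem}
\begin{proof}
There is a constant $c$ such that every $\xi\in\R^m/L$ has a preimage of norm at most $c|\xi|$ in every $\Gamma_i$. Hence $p|_\Sigma$ is open. Moreover, for $n\in\Sigma$, every segment starting at $p(n)$ lifts to a path in $\Sigma$ starting at $n$. Indeed, parametrize the segment by length. A $c$-Lipschitz lift over a closed initial interval can be prolonged along a ray of some $\Gamma_i$, and a $c$-Lipschitz lift over a half-open interval extends to the endpoint because $\Sigma$ is closed.

Call an open ball a \textit{chart} if it meets every fiber of $p|_\Sigma$ in a convex set. The charts cover $\Sigma$. The fibers of $p|_\Sigma$ are thus closed and locally convex, so their connected components are convex by the Tietze--Nakajima theorem. Write $n\sim n'$ if $n$ and $n'$ lie in the same component of a fiber. This means that $p(n)=p(n')$ and $[n,n']\subseteq\Sigma$, so $\sim$ is a closed relation.

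The relation is also open among pairs of points in a common fiber. To see this, let $n\sim n'$, and choose points $n=n_0,\dots,n_l=n'$ on $[n,n']$ such that consecutive points lie in a common chart. If $m_0$ and $m_l$ are points of one fiber that are close to $n$ and $n'$, then by openness of $p|_\Sigma$ this fiber has a point $m_i$ close to each $n_i$. Consecutive $m_i$ lie in a common chart, so $m_0\sim m_l$.

It follows that $\Sigma\to\Sigma'\coloneqq\Sigma/{\sim}$ is open and that $\Sigma'$ is Hausdorff. The map $\Sigma'\to\R^m/L$ is open and is injective on the image of each chart, so it is a local homeomorphism. It also lifts segments. By the monodromy theorem, lifting the segments $[0,\xi]$ from a given point over $0$ defines a continuous section on all of $\R^m/L$. The images of these sections are open and closed, and they cover $\Sigma'$. So each component of $\Sigma'$ has exactly one point over $0$. Since the fibers of $\Sigma\to\Sigma'$ are connected, the lemma follows.
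\end{proof}

\section{Stability conditions and compactified Jacobians}

\begin{definition}[\cite{FPV1}]\label{def:stability}
A \textit{stability condition} of characteristic $\chi$ on $G$ is a function $\s:\BCon(G)\to\Z$ with the following two properties.
\begin{enumerate}
\item For every $W\in\BCon(G)$, the integer $\delta_W\coloneqq\s_W+\s_{W^c}-\chi$ is $0$ or $1$.
\item For every ordered partition of $V$ into sets $W_1,W_2,W_3\in\BCon(G)$,
\begin{equation}\label{eq:triangle}
\delta_{W_3}\leq\s_{W_1}+\s_{W_2}+\s_{W_3}-\chi\leq\delta_{W_1}+\delta_{W_2}.
\end{equation}
\end{enumerate}
We call $W$ \textit{degenerate} if $\delta_W=0$.
\end{definition}

Taken over all orderings, \eqref{eq:triangle} says that the number of degenerate $W_i$ is zero, one, or three, and that the middle term lies in $\{1,2\}$, $\{1\}$, or $\{0\}$ accordingly. This is the form used in \cite{FPV1}. For nodal curves, subtracting $\chi((\cO_X)_W)$ from $\s_W$ gives the convention of \cite{FPV2,Cre}.

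\begin{definition}[\cite{FPV1,FPV2}]
A \textit{compactified Jacobian} of $X$ is an open substack $\J\subseteq\TF_X$ that has a proper good moduli space. It is \textit{smoothable along} a smoothing $\X$ if the open substack $\J_\X\subseteq\TF_\X$, which is the union of $\J$ and the whole generic fiber, has a good moduli space that is proper over $R$.
\end{definition}

\begin{thm}[{\cite[Theorems A and B(2)]{FPV1}}]\label{thm:FPV}
For every stability condition $\s$,
\[\J(\s)\coloneqq\{I\in\TF_X:\chi(I_W)\geq\s_W\text{ for all }W\in\BCon(G)\}\]
is a compactified Jacobian, and it is smoothable along every smoothing of $X$. The good moduli space of any compactified Jacobian of $X$ is a scheme.
\end{thm}

The statement on smoothings is \cite[Theorem A]{FPV1} for the family $\X$, whose generic fiber has no biconnected subcurves.

\subsection{Lattices and their polytopes}
Fix a nonempty finite set $S\subset X$ that contains the singular points. Let $\nu:\tilde X\to X$ be the normalization, and let $B=\nu^{-1}(S)$ be the set of \textit{branches}. Write $B_x$ for the branches over $x\in S$, and $B_W$ for the branches on the components in $W\subseteq V$. Every component has a branch, so pulling back along $B\to V$ gives inclusions $\R^V\subseteq\R^B$ and $T\subseteq\TT\coloneqq\Gm^B$.

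Choose a local parameter $t_b$ at each branch. For $J\subseteq B$, put $F_J=\prod_{b\in J}k((t_b))$ and $O_J=\prod_{b\in J}k[[t_b]]$. A subspace $E\subseteq F_J$ is \textit{bounded} if $t^NO_J\subseteq E\subseteq t^{-N}O_J$ for some $N$. Its \textit{relative dimension} is $\rdim E=\dim(E/t^NO_J)-N|J|$.

\begin{definition}
Let $M_x$ be the set of bounded $\hat\cO_{X,x}$-submodules of $F_{B_x}$ of relative dimension zero. A \textit{lattice} is an element $E=\prod_xE_x$ of $M\coloneqq\prod_{x\in S}M_x$.
\end{definition}

The lattices with a given bound $N$ form a reduced closed subscheme $M^N$ of a product of Grassmannians. We give $M=\bigcup_NM^N$ the direct limit topology. The group $O_B^\times=\TT\times\UU$, where $\UU=\prod_b(1+t_bk[[t_b]])$, acts on each $M^N$ through a connected commutative algebraic group.

Let $P(E)$ be the weight polytope of the Pl\"ucker vector of $E$ under $\TT$, translated so that $P(t^{-a}O_B)=\{a\}$. It is the product of the polytopes $P(E_x)$, it is constant on $O_B^\times$-orbits, and it lies in
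\[A=\prod_{x\in S}A_x,\qquad A_x\coloneqq\{a\in\R^{B_x}:a(B_x)=0\}.\]
Up to translation, $P(E)$ is obtained from a matroid polytope \cite{GGMS} by adding up the coordinates belonging to each branch. It is therefore the base polytope of a polymatroid, and
\begin{equation}\label{eq:maxmin}
\max_{a\in P(E)}a(J)=\rdim\pr_JE,\qquad\min_{a\in P(E)}a(J)=\rdim(E\cap F_J).
\end{equation}
By the greedy algorithm \cite{Sch}, if $J=\{b\in B_x:n_b\geq c\}$, then $a(J)$ takes its maximal value on all of $P(E)_n$.

For $n\in\R^B$ and $0\neq u\in F_{B_x}$, let $\ini_nu$ be obtained by keeping those nonzero coordinates $u_b$ for which $n_b$ is largest, and setting the others to zero. Let $\ini_nE_x$ be the span of the $\ini_nu$ with $u\in E_x$. The lattice $\ini_nE$ depends only on the ordering of the coordinates of $n$, and for integral $n$ it is the limit of $\varpi^{-n}E$. Thus $\ini_nE\in\overline{\TT E}$ and $P(\ini_nE)=P(E)_n$.

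Fix a line bundle $L_0$ on $\tilde X$ with $\chi(L_0)=\chi$, together with formal trivializations at the branches. A lattice $E$ defines a sheaf $I(E)\in\TF_X$, namely the sheaf of rational sections of $L_0$ that are regular away from $B$ and whose expansion at each $x$ lies in $E_x$. This gives morphisms $M^N\to\TF_X$. Let $\tilde X_W$ be the union of the components of $\tilde X$ indexed by $W$, and put
\[\psi_W(a)=\chi(L_0|_{\tilde X_W})+a(B_W),\qquad h_E(W)=\max_{a\in P(E)}\psi_W(a).\]
The functions $\psi_W$ on $A$ are additive in $W$, and $\psi_V=\chi$. We write $\psi=(\psi_{\{v\}})_{v\in V}$. By \eqref{eq:maxmin},
\begin{equation}\label{eq:chi}
\chi(I(E)_W)=h_E(W).
\end{equation}
Let $\Lambda$ be the group of $c\in A\cap\Z^B$ with $c(B_{\{v\}})=0$ for all $v$. It acts on $M$ by $E\mapsto t^{-c}E$, which translates $P(E)$ by $c$ and preserves $h_E$.

\begin{lem}\label{lem:uniformize}
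Acting on $E$ by an element of $O_B^\times$ or $\Lambda$ tensors $I(E)$ by an element of $\Pic^0(X)$. Every $I\in\TF_X$ is isomorphic to $I(E)\otimes L$ for some $E\in M$ and $L\in\Pic^0(X)$.
\end{lem}
\begin{proof}
For $u\in F_B^\times$, the modules $u_x\hat\cO_{X,x}$ and $\cO_{X\setminus S}$ glue to a line bundle $L_u$, and $I(uE)\cong I(E)\otimes L_u$. The degree of $L_u$ on $X_v$ is minus the sum of the orders of $u$ at the branches on $X_v$. This proves the first claim.

Any $I\in\TF_X$ is described as above by the line bundle $L'=\nu^*I/\text{torsion}$ and bounded modules $E_x$ of some relative dimensions. We may twist $L'$ by a divisor supported on $B$ and multiply the $E_x$ by the corresponding monomials without changing $I$. The bipartite graph with vertices $V\sqcup S$ and edges $B$ is connected, and $\chi(I)=\chi(L_0)$. So we can choose the divisor to make every $\rdim E_x$ zero and to give $L'$ the multidegree of $L_0$. Then $L'\cong L_0\otimes\nu^*L$ with $L\in\Pic^0(X)$, and the second claim follows.
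\end{proof}

\subsection{The index of a compactified Jacobian}
From now on $\J$ is a compactified Jacobian of $X$, and
\[\U\coloneqq\{E\in M:I(E)\in\J\},\qquad\U^N\coloneqq\U\cap M^N.\]
The set $\U$ is open in $M$.

\begin{definition}
The \textit{index} $\iota(\J)$ is the number of connected components of $\U$.
\end{definition}

Theorem \ref{thm:index} will show that this is the number in Theorem \ref{thm:B}.

\begin{proposition}\label{prop:U}
The following statements hold.
\begin{enumerate}
\item $\J$ is invariant under $\Pic^0(X)$. Hence $\U$ is invariant under $O_B^\times$ and $\Lambda$, and $\J$ is the image of $\Pic^0(X)\times\U$.
\item The map $\psi$ is bounded on $\bigcup_{E\in\U}P(E)$.
\item Each $\U^N$ has a good quotient by $T$, which is a proper scheme.
\end{enumerate}
\end{proposition}
\begin{proof}
The stack $\J$ is universally closed over $k$. So the closed set $\{(L,I)\in\Pic^0(X)\times\J:I\otimes L\notin\J\}$ has closed image in $\Pic^0(X)$. The complement of this image is open, contains the identity, and is closed under products. It is therefore the whole group. The rest of (1) follows from Lemma \ref{lem:uniformize}.

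Since $\J$ is of finite type, each $\chi(I_W)$ takes finitely many values on it. On $P(E)$ we have $\chi-h_E(W^c)\leq\psi_W\leq h_E(W)$, so (2) follows from \eqref{eq:chi}.

For (3), choose the framing points outside $S$ and frame $L_0$ there. We get a morphism $M^N\to\TF_X^\fr$ that is equivariant up to inversion in $T$. It is proper by Lemma \ref{lem:framed}. Two lattices with the same image differ by a rational function on $\tilde X$ that is invertible away from $B$, has order between $-2N$ and $2N$ at each branch, and equals $1$ at the framing points. There are finitely many such functions, so the morphism is finite. Thus $\U^N$ is finite over the framed space $\J^\fr$. The good moduli space of $\J$ is a good quotient of $\J^\fr$, and it is a proper scheme by Theorem \ref{thm:FPV}.
\end{proof}

The covering lemma will be applied in the following form.

\begin{proposition}\label{prop:conical}
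Let $\Sigma\subseteq\R^B$. Suppose that for every $n\in\R^B$ there is a lattice $E$ such that, for all small $\epsilon\in\R^B$,
\[n+\epsilon\in\Sigma\iff\ini_\epsilon E\in\U.\]
Then $\pi_0(\Sigma\cap\R^V)\to\pi_0(\Sigma)$ is a bijection.
\end{proposition}
\begin{proof}
Put $\Gamma_E=\{\epsilon:\ini_\epsilon E\in\U\}$. Since $\U$ is open and $\TT$-invariant, $\Gamma_E$ is empty when $E\notin\U$. This shows that $\Sigma$ is closed. Since $\ini_{\epsilon+\epsilon'}E=\ini_{\epsilon'}\ini_\epsilon E$ for small $\epsilon'$, it also shows that $\Gamma_E$ is closed. So $\Gamma_E$ is a union of closed cones of the braid arrangement, and there are finitely many possibilities for it.

Let $E\in\U$ and $\epsilon\in\Z^B$. Apply Lemma \ref{lem:twist} over $R=k[[\varpi]]$ to the $K$-point $y=\varpi^{-\epsilon}E$ of $\U^N$. The limit of $\varpi^{-n}y$ in $M^N$ is $\ini_{\epsilon+n}E$, so $\Gamma_E\cap(\epsilon+\Q^V)$ is nonempty and convex. By scaling, this holds for all $\epsilon\in\Q^B$. The image of $\Gamma_E$ in $\R^B/\R^V$ is closed, so it is everything. The pairs of points of $\Gamma_E$ in a common coset of $\R^V$ form a finite union of rational cones, in which rational pairs are dense. Hence $\Gamma_E$ meets every coset of $\R^V$ in a nonempty convex set, and Lemma \ref{lem:covering} applies.
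\end{proof}

\subsection{Seminormal lattices}
A lattice is \textit{seminormal} if it is fixed by $\UU$. Equivalently, each $E_x$ is a module over $k+\prod_{b\in B_x}t_bk[[t_b]]$. The set $M^\sn$ of seminormal lattices is thus the space of lattices of the seminormalization $X^\sn$ of $X$.

Since $O_B^\times$ is commutative, each of its orbits is itself an algebraic group. This group is the product of the image of $\TT$, which is a torus, and the image of $\UU$, which is unipotent. So if $\UU E\subseteq\TT E$, then $E$ is seminormal. If $E$ is not seminormal, its orbit has a nonconstant $\TT$-invariant regular function.

\begin{lem}\label{lem:sn-components}
If $Z\subseteq M$ is closed and $O_B^\times$-invariant, then $\pi_0(\U\cap Z\cap M^\sn)\to\pi_0(\U\cap Z)$ is a bijection.
\end{lem}
\begin{proof}
It suffices to work in $M^N$. Let $Y$ be the good quotient of $\U^N\cap Z$. It is a proper scheme, and $\UU$ acts on it because $\UU$ commutes with $T$. A point of $Y$ is fixed exactly when $\UU$ preserves the closed $T$-orbit above it, that is, when this orbit consists of seminormal lattices. So the fixed locus is the image of the closed invariant set $\U^N\cap Z\cap M^\sn$. A closed invariant set has the same connected components as its image in $Y$. Now apply Theorem \ref{thm:horrocks}.
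\end{proof}

\begin{lem}\label{lem:sn-span}
For $E\in M_x$, the function $\one_{P(E)}$ is an integer combination of functions $\one_{P(E')}$, where the $E'$ are seminormal and lie in the closure of the $O_{B_x}^\times$-orbit of $E$.
\end{lem}
\begin{proof}
We use induction on the dimension of the orbit. If $E$ is not seminormal, take a nonconstant torus-invariant regular function $f$ on the orbit, and a $k((\varpi))$-point $y$ of the orbit with $\val f(y)<0$. We have $P(y)=P(E)$. Since $f(\varpi^{-n}y)=f(y)$ has a pole, the limit of $\varpi^{-n}y$ lies in the boundary of the orbit, and hence in an orbit of smaller dimension. By Subsection \ref{subsec:orbits}, the polytopes of these limits subdivide $P(E)$.
\end{proof}

\begin{definition}
A \textit{laminar polytope} is a nonempty set of the form
\[P=\{a\in A:l_J\leq a(J)\leq u_J\text{ for all }J\in\mathcal F\},\]
where $\mathcal F$ is a laminar family that contains all singletons and has the $B_x$ as its maximal members, the bounds are integers, and $u_b-l_b\leq1$ for all $b\in B$. It is a \textit{box} if $\mathcal F$ has no other members. We put
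\[Z_P\coloneqq\{E\in M^\sn:P(E)\subseteq P\}.\]
\end{definition}

Faces of laminar polytopes are laminar polytopes. The boxes are the cells obtained by cutting $A$ along the hyperplanes $a_b\in\Z$, and they are translates of products of hypersimplices. If $E$ is seminormal, then $E\cap F_b$ and $\pr_bE$ are $k[[t_b]]$-modules and $t_b\pr_bE\subseteq E\cap F_b$. So $P(E)$ lies in a box, by \eqref{eq:maxmin}. For a box $C$, the set $Z_C$ consists of all products of subspaces $E_x$ of relative dimension zero with $t^{-l}O_B\subseteq\prod E_x\subseteq t^{-u}O_B$. That is,
\begin{equation}\label{eq:grass}
Z_C=\prod_{x\in S}\Gr(r_x,k^{B_x'}),\qquad B_x'=\{b\in B_x:u_b>l_b\},\quad r_x=-\sum_{b\in B_x}l_b.
\end{equation}

\begin{example}
If $x$ is a node, then $A_x$ is a line cut into unit segments, and $M_x$ is an infinite chain of projective lines. If $x$ is a union of $m$ coordinate axes, then $A_x$ is tiled by hypersimplices, and the irreducible components of $M_x$ are copies of $\Gr(r,m)$ for $0<r<m$.
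\end{example}

\begin{lem}\label{lem:irreducible}
If $P$ is a laminar polytope, then $Z_P$ is irreducible, and $P(E)=P$ for general $E\in Z_P$.
\end{lem}
\begin{proof}
We may assume that every bound $l_J,u_J$ is attained on $P$. If $J\in\mathcal F$ is not a singleton, then its maximal proper subsets $J_i$ in $\mathcal F$ partition it, and $\sum l_{J_i}\leq l_J\leq u_J\leq\sum u_{J_i}$. Start with $E_b^-=t_b^{-l_b}k[[t_b]]$ and $E_b^+=t_b^{-u_b}k[[t_b]]$. Going up through $\mathcal F$, choose subspaces
\[\bigoplus_iE^-_{J_i}\subseteq E_J^-\subseteq E_J^+\subseteq\bigoplus_iE^+_{J_i},\qquad\rdim E_J^-=l_J,\quad\rdim E_J^+=u_J.\]
These choices form a tower of flag bundles, which is irreducible. For $J=B_x$ we get a single subspace $E_x$. The lattice $E=\prod E_x$ is seminormal and satisfies $E_J^-\subseteq E\cap F_J$ and $\pr_JE\subseteq E_J^+$, so it lies in $Z_P$ by \eqref{eq:maxmin}. Conversely, given $E\in Z_P$, \eqref{eq:maxmin} lets us choose the $E_J^\pm$ one at a time subject to these two inclusions. So $Z_P$ is the image of the tower.

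Each vertex $a$ of $P$ is integral, and $t^{-a}O_B\in Z_P$. Hence the Pl\"ucker coordinate of weight $a$ is nonzero at a general point of $Z_P$.
\end{proof}

\subsection{Admissible polytopes}
We now show that a seminormal lattice lies in $\U$ or not according to its polytope, and that the dependence is linear.

\begin{proposition}\label{prop:valuation}
Let $C$ be a box. On the group generated by the functions $\one_{P(E)}$ with $E\in Z_C$, there is a homomorphism $\mu_C$ to $\Z$ such that $\mu_C(\one_{P(E)})$ is $1$ if $E\in\U$ and $0$ otherwise.
\end{proposition}
\begin{proof}
We first recall the description of the class of $\cO_{\overline{\TT E}}$ in the Grothendieck group $K_\TT(Z_C)$ of equivariant coherent sheaves from \cite[Sections 2--4]{FS}. It is valid over any algebraically closed field. The orbit closure $\overline{\TT E}$ is the normal toric variety of $P(E)$ \cite{Whi}. A class in $K_\TT(Z_C)$ is determined by its restrictions to the fixed points, which are the vertices $a$ of $C$. The restriction of $[\cO_{\overline{\TT E}}]$ to $a$ is a factor independent of $E$ times the generating series of the lattice points in the tangent cone of $P(E)$ at $a$, where this cone is empty if $a\notin P(E)$. A linear relation among the functions $\one_{P(E)}$ also holds among the indicator functions of their tangent cones at $a$. It therefore holds among the classes $[\cO_{\overline{\TT E}}]$.

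Let $\rho:\U\cap Z_C\to Y$ be the good quotient by $T$. The scheme $Y$ is proper, and $\mathcal G\mapsto(\rho_*(\mathcal G|_{\U\cap Z_C}))^T$ is an exact functor that preserves coherence. Taking Euler characteristics on $Y$ gives a homomorphism $K_\TT(Z_C)\to\Z$. If $E\notin\U$, then $\overline{\TT E}$ misses $\U$, and the value on $\cO_{\overline{\TT E}}$ is $0$. If $E\in\U$, the value is $\chi(\cO_{Y'})$, where $Y'$ is the good quotient of $\overline{\TT E}\cap\U$. This is a proper normal variety with a dense $\TT$-orbit. So it is a complete toric variety, and $\chi(\cO_{Y'})=1$.
\end{proof}

\begin{definition}
A laminar polytope $P$ is \textit{admissible} if $Z_P$ meets $\U$.
\end{definition}

A laminar polytope that contains an admissible one is admissible. By Lemma \ref{lem:irreducible} and Proposition \ref{prop:valuation}, a seminormal lattice with polytope $P$ lies in $\U$ if and only if $P$ is admissible. Moreover, a subdivision of an admissible polytope into laminar polytopes has an admissible cell.

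For a polyhedral complex $\cP$ of laminar polytopes, put $Z_\cP=\bigcup_{P\in\cP}Z_P$, and let $\cP^\ad$ be the poset of admissible cells. The sets $\U\cap Z_P$ with $P\in\cP^\ad$ are irreducible and closed in $\U$, and $Z_P\cap Z_{P'}=Z_{P\cap P'}$. Therefore
\begin{equation}\label{eq:nerve}
\pi_0(\U\cap Z_\cP)=\pi_0(\cP^\ad).
\end{equation}

\begin{lem}\label{lem:regular}
Let $Q$ be a convex piecewise linear function on a polyhedron $H\subseteq A$, with $Q(a)/|a|\to\infty$ as $|a|\to\infty$. Suppose that the induced subdivision $\cP$ of $H$ consists of laminar polytopes. For $n\in\R^B$, let $P(n)\in\cP$ be the set on which $\langle n,a\rangle-Q(a)$ is largest, and let $\Sigma=\{n:P(n)\text{ is admissible}\}$. Then $n\mapsto P(n)$ induces a bijection $\pi_0(\Sigma\cap\R^V)\to\pi_0(\cP^\ad)$.
\end{lem}
\begin{proof}
The set $\Sigma$ is the locally finite union of the nonempty closed convex sets $\{n:P(n)\supseteq P\}$ for $P\in\cP^\ad$. Two of these meet exactly when the two cells are faces of a common cell. So $\pi_0(\Sigma)=\pi_0(\cP^\ad)$. Given $n$, choose a seminormal $E$ with $P(E)=P(n)$. For small $\epsilon$ we have $P(n+\epsilon)=P(n)_\epsilon=P(\ini_\epsilon E)$, so Proposition \ref{prop:conical} applies.
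\end{proof}

\section{Subdivisions and compactified Jacobians}

\subsection{Tree-like partial normalizations}
A \textit{tree partition} is a partition $\tau$ of $B$ into blocks, each contained in some $B_x$, such that the bipartite graph with vertices $V\sqcup\tau$ and edges $B$ is a tree. Gluing the points of each block transversally gives a seminormal curve $X_\tau$ with a map to $X$. The generalized Jacobian of a connected reduced curve is an abelian variety exactly when the curve is seminormal and this graph is a tree. So the $X_\tau$ are the tree-like partial normalizations of $X$.

Put $A_\tau=\{a\in A:a(\beta)=0\text{ for all }\beta\in\tau\}$. Because the graph is a tree, $\psi$ maps $A_\tau$ isomorphically onto $\psi(A)$ and identifies their integral points. For $a\in A$, let $a^\tau$ be the point of $A_\tau$ with $\psi(a^\tau)=\psi(a)$. Let $\cP_\tau$ be the subdivision of $A_\tau$ along the hyperplanes $a_b\in\Z$. Then $M_\tau\coloneqq Z_{\cP_\tau}$ is the space of lattices of $X_\tau$.

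We say that $\tau$ is \textit{adapted} to $W\in\BCon(G)$ if exactly one block $\beta_W$ meets both $B_W$ and $B_{W^c}$. In this case, $\psi_W(a)-a(\beta_W\cap B_W)$ is an integer constant on $A_\tau$.

\begin{lem}\label{lem:adapted}
Let $W_1,W_2\in\BCon(G)$ be equal, or be two parts of a partition $W_1,W_2,W_3$ of $V$ into biconnected sets. Then some tree partition is adapted to both $W_1$ and $W_2$.
\end{lem}
\begin{proof}
Start from the partition into singletons, whose graph is a forest with one tree for each component. Merging two blocks that lie over the same point and in different trees joins those trees. In the second case, each $W_i$ is connected, so we can merge blocks inside each $B_{W_i}$ until three trees remain. The set $W_3$ is adjacent to $W_1$ and $W_2$, because $W_2^c$ and $W_1^c$ are connected. Join the tree of $W_1$ to that of $W_3$ at a common point. Then join the tree of $W_2$ to a block that meets $B_{W_3}$. The first case is the same, with the two parts $W_1$ and $W_1^c$.
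\end{proof}

For $W\in\BCon(G)$ and $j\in\Z$, put $\U_{W,j}=\{E\in\U:h_E(W)\leq j\}$.

\begin{proposition}\label{prop:tree}
Let $\tau$ be a tree partition.
\begin{enumerate}
\item The map $\pi_0(\U\cap M_\tau)\to\pi_0(\U)$ is a bijection.
\item Suppose that $\tau$ is adapted to $W$. Then every connected component of $\U_{W,j}$ has a $\Lambda$-translate that meets $M_\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat both parts together, using a polyhedron $H$ and a subset $\tau'\subseteq\tau$. For (1), let $H=A$ and $\tau'=\tau$. For (2), let $E\in\U_{W,j}$, and let $a^0$ be a vertex of $P(E)$ that maximizes $\psi_W$. After translating $E$ by $(a^0)^\tau-a^0\in\Lambda$, we may assume $a^0\in A_\tau$. Let $\tau'=\tau\setminus\{\beta_W\}$ and
\[H=\{a\in A:a(B_x\cap B_W)\leq a^0(B_x\cap B_W)\text{ for all }x\in S\}.\]
Then $P(E)\subseteq H$, since $P(E)$ is a product, and $\psi_W\leq j$ on $H$. On $A_\tau$, all the sums $a(B_x\cap B_W)$ vanish except at the point under $\beta_W$. So $H\cap A_\tau$ is defined in $A_\tau$ by $\psi_W\leq\psi_W(a^0)$, and $a\in H$ implies $a^\tau\in H$.

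In both cases $M_H=\{E'\in M:P(E')\subseteq H\}$ is closed and $O_B^\times$-invariant. We first show that every component of $\U\cap M_H$ meets $M_\tau$. This proves (2) and the surjectivity in (1).

Let $q:\R\to\R$ be the piecewise linear interpolation of $i\mapsto i^2$ on $\Z$. For $\ell>0$, consider on $H$ the function
\[Q(a)=\sum_{b\in B}q(a_b)+\ell\sum_{\beta\in\tau'}q(a(\beta)).\]
Its subdivision $\cP$ is obtained by cutting $H$ along the hyperplanes $a_b\in\Z$ and $a(\beta)\in\Z$, and does not depend on $\ell$. The cells are laminar polytopes. In case (2) this holds because each $\beta\in\tau'$ is contained in $B_W$ or disjoint from it. We use the notation $P(n)$ and $\Sigma$ of Lemma \ref{lem:regular}.

Let $n\in\Sigma\cap\R^V$, and let $a$ be a vertex of $P(n)$. Since $n\in\R^V$, we have $\langle n,a\rangle=\langle n,a^\tau\rangle$. Hence
\[Q(a)\leq Q(a^\tau)=\sum_bq(a^\tau_b).\]
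By Proposition \ref{prop:U}(2), the right side is bounded independently of $\ell$ and $n$. On the other hand, $Q\geq\ell$ at every integral point of $H$ outside $A_\tau$. So for large $\ell$,
\begin{equation}\label{eq:intree}
P(n)\subseteq A_\tau\quad\text{for all }n\in\Sigma\cap\R^V.
\end{equation}
By Lemma \ref{lem:regular} and \eqref{eq:nerve}, every component of $\U\cap Z_\cP$ now meets $M_\tau$. By Lemma \ref{lem:sn-components}, every component of $\U\cap M_H$ contains a seminormal lattice. It then contains the irreducible set $\U\cap Z_{C\cap H}$ for some box $C$ with $C\cap H$ admissible. Some cell of $\cP$ in $C\cap H$ is admissible, so the component meets $Z_\cP$. Therefore it meets $M_\tau$.

It remains to prove injectivity in (1), so let $H=A$. We show that both maps in
\begin{equation}\label{eq:twomaps}
\pi_0(\U\cap M_\tau)\to\pi_0(\U\cap Z_\cP)\to\pi_0(\U\cap M^\sn)
\end{equation}
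are bijections. Lemma \ref{lem:sn-components} then finishes the proof.

The poset $\cP_\tau^\ad$ is finite by Proposition \ref{prop:U}(2). Every linear function on $A_\tau$ comes from $\R^V$. So for each $P\in\cP_\tau^\ad$ there is $n\in\R^V$ such that $P$ is the set of maximizers of $\langle n,a\rangle-\sum_bq(a_b)$ on $A_\tau$. This function is bounded above on $A$. Hence, for large $\ell$, no vertex of $P(n)$ lies outside $A_\tau$, and $P(n)=P$. Together with \eqref{eq:intree}, this gives maps
\[\pi_0(\Sigma\cap\R^V)\to\pi_0(\cP_\tau^\ad)\to\pi_0(\cP^\ad)\]
of which the first is surjective. Their composite is bijective by Lemma \ref{lem:regular}. So the second is bijective, and by \eqref{eq:nerve} it is the first map in \eqref{eq:twomaps}.

For the second map in \eqref{eq:twomaps}, recall that $\U\cap M^\sn$ is covered by the irreducible sets $\U\cap Z_C$ for admissible boxes $C$. Two of them meet only if the two boxes intersect in an admissible box. It therefore suffices to show that $\U\cap Z_\cP\cap Z_C$ is nonempty and connected for every admissible box $C$.

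Choose distinct constants $c_\beta,c_b\in k$, and put $z_b=c_\beta+\varpi c_b$ for $b\in\beta\in\tau$. In the notation of \eqref{eq:grass}, let $y$ be the $k((\varpi))$-point of $Z_C$ given by the Vandermonde matrices $(z_b^i)$, where $0\leq i<r_x$ and $b\in B'_x$. All its Pl\"ucker coordinates are nonzero, so $y$ is a point of $\U\cap Z_C$. The coordinate at the vertex $a=l+\one_J$ of $C$ has valuation
\[\sum_{\beta\in\tau}\binom{|J\cap\beta|}{2}=\frac12\sum_{\beta\in\tau}q(a(\beta))+(\text{an affine function of }a).\]
The right side is a convex function on $C$ that induces the subdivision $\cP|_C$, whose cells have integral vertices. Apply Lemma \ref{lem:regular} to this function, and call the resulting set $\Sigma_C$. By Subsection \ref{subsec:orbits}, a point $n\in\Q^V$ lies in $\Sigma_C$ exactly when the limit of $\varpi^{-n}y$ lies in $\U$. So $\Sigma_C\cap\Q^V$ is nonempty and convex by Lemma \ref{lem:twist}. It is dense in $\Sigma_C\cap\R^V$, which is a finite union of rational polyhedra. Hence $(\cP|_C)^\ad$ is nonempty and connected, and \eqref{eq:nerve} gives the claim.
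\end{proof}

\begin{thm}\label{thm:index}
For every tree partition $\tau$, the locus $\J_\tau$ of sheaves in $\J$ that are pushed forward from $X_\tau$ has exactly $\iota(\J)$ connected components.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:uniformize} to $X_\tau$. Since $\Pic^0(X)\to\Pic^0(X_\tau)$ is surjective, $\J_\tau$ is the image of $\Pic^0(X)\times(\U\cap M_\tau)$. For $P\in\cP_\tau^\ad$, the image $\J_P$ of $\Pic^0(X)\times(\U\cap Z_P)$ is connected. Removing an edge $b$ splits the tree in two. If $W$ is the set of components on the side that contains the component of $b$, then $a_b=a(B_W)$ on $A_\tau$. So by \eqref{eq:chi}, $\J_P$ is cut out of $\J_\tau$ by upper bounds on the numbers $\chi(I_W)$ and $\chi(I_{W^c})$ for these $W$. Hence $\J_P$ is closed in $\J_\tau$, and $\J_P$ meets $\J_{P'}$ exactly when $P\cap P'$ is admissible. Thus $\pi_0(\J_\tau)=\pi_0(\cP_\tau^\ad)$, which equals $\pi_0(\U)$ by \eqref{eq:nerve} and Proposition \ref{prop:tree}(1).
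\end{proof}

\subsection{Tilings from smoothings}
Let $\X$ be a smoothing of $X$. Good moduli spaces commute with base change, so we may assume that $R$ is complete. Then $\X$ is normal and excellent. Fix $x\in S$. The ring $\cO=\hat\cO_{\X,x}$ is a normal domain with $\cO/\varpi=\hat\cO_{X,x}$. Each branch $b\in B_x$ gives a height one prime of $\cO$, and hence a valuation $\val_b$ with uniformizer $\varpi$ and residue field $k((t_b))$.

For $n\in\R^{B_x}$ and $0\neq f\in\cO[1/\varpi]$, define $\ini_nf\in F_{B_x}$ as follows. At the branches $b$ for which $n_b-\val_bf$ is largest, its coordinate is the residue of $\varpi^{-\val_bf}f$. Its other coordinates are zero. Let $D_x(n)$ be the span of all the vectors $\ini_nf$. This space is constant on each open face of the arrangement of hyperplanes $n_b-n_{b'}\in\Z$, and $D_x(0)=\hat\cO_{X,x}$.

\begin{lem}\label{lem:local-family}
Each $D_x(n)$ is a bounded $\hat\cO_{X,x}$-module, and $D_x(n+\epsilon)=\ini_\epsilon D_x(n)$ for small $\epsilon$. In particular, $\rdim D_x(n)$ does not depend on $n$.
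\end{lem}
\begin{proof}
For $\gamma\in\R$, consider the finitely generated $\cO$-module
\[\{f\in\cO[1/\varpi]:\val_bf\geq n_b-\gamma\text{ for all }b\in B_x\}.\]
Send $f$ to the residues of $\varpi^{\gamma-n_b}f$ at the branches with $n_b\equiv\gamma\pmod\Z$. The image depends only on the class of $\gamma$ in $\R/\Z$. It is a finitely generated $\hat\cO_{X,x}$-module with nonzero projection to each of these branches. Its nonzero elements are exactly the vectors $\ini_nf$ that are supported on these branches. So $D_x(n)$ is the direct sum of these images over $\gamma\in\R/\Z$, and it is a bounded module.

For $\epsilon$ in a neighborhood of $0$ that does not depend on $f$, we have $\ini_{n+\epsilon}f=\ini_\epsilon\ini_nf$. The summands above have disjoint supports, so $\ini_\epsilon D_x(n)$ can be computed one summand at a time. This proves the formula. Finally, $\ini_\epsilon$ preserves relative dimension.
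\end{proof}

Choose $u_x\in F_{B_x}^\times$ such that $E_x(n)\coloneqq u_xD_x(n)$ has relative dimension zero. For $n\in\R^B$ we obtain a lattice $E(n)=\prod_xE_x(n|_{B_x})$, and
\begin{equation}\label{eq:local-family}
E(n+\epsilon)=\ini_\epsilon E(n)\quad\text{for small }\epsilon.
\end{equation}
The next lemma is a local version of the tiling theorem for linear series in \cite{AE}.

\begin{lem}\label{lem:tiling}
The polytopes $P(E_x(n))$, for $n\in\R^{B_x}$, form a locally finite subdivision of $A_x$.
\end{lem}
\begin{proof}
Write $P(n)=P(E_x(n))$, and regard $n$ as a point of $\R^{B_x}/\R$, the dual space of $A_x$. We have $P(n+\epsilon)=P(n)_\epsilon$ for small $\epsilon$. So the functions $m\mapsto\max_{a\in P(n)}\langle m-n,a\rangle$, each defined near $n$, differ by locally constant functions on overlaps. After adding constants, they glue to a convex piecewise linear function $\phi$ whose subdifferential at $n$ is $P(n)$. Therefore the $P(n)$ form a polyhedral complex, and $a\in P(n)$ exactly when $n$ minimizes $\phi-\langle\cdot,a\rangle$.

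We claim that $P(n)$ leaves every bounded set as $n\to\infty$. Since $P(n)$ is a face of $P(\lfloor n\rfloor)$, we may take $n$ to be integral, and normalize it so that its smallest coordinate is $n_{b_0}=0$. Then $\pr_{b_0}D_x(n)$ is the image of the ideal $\{f\in\cO:\val_bf\geq n_b\text{ for all }b\}$. For each $b$, the ideals $\{f\in\cO:\val_bf\geq i\}$ decrease and have zero intersection, because $\cO$ is a domain. By Chevalley's theorem for complete local rings \cite[Chapter VIII, Theorem 13]{ZS}, they eventually lie in any given power of the maximal ideal. So $\rdim\pr_{b_0}D_x(n)\to-\infty$ as $\max_bn_b\to\infty$, and \eqref{eq:maxmin} proves the claim.

By the claim, the complex is locally finite, so its union is closed. If $a$ lies in the union, then the convex function $\phi-\langle\cdot,a\rangle$ has a nonempty bounded set of minimizers, again by the claim. It therefore grows at least linearly, and $\phi-\langle\cdot,a'\rangle$ has a minimizer for all $a'$ near $a$. So the union is also open, and it equals $A_x$.
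\end{proof}

\begin{thm}\label{thm:smoothable}
If $\J$ is smoothable along some smoothing $\X$, then $\iota(\J)=1$.
\end{thm}
\begin{proof}
Let $\Sigma=\{n\in\R^B:E(n)\in\U\}$. We first show that $\Sigma$ is nonempty and connected. The sheaf $I(E(0))$ is a line bundle on $X$. Since $R$ is complete, it extends to a line bundle $\mathcal L$ on $\X$. Frame $\mathcal L$, and let $y\in\J_\X^\fr(K)$ be its generic fiber.

For $n\in\frac1e\Z^V$, let $\mathcal L_n$ be the sheaf on $\X_{R_e}$ of sections of $\mathcal L[1/\varpi]$ with valuation at least $n_v$ along each $X_v$. It is reflexive on a normal surface, so it is a family of rank one torsion-free sheaves. By Lemma \ref{lem:framed}, it is the only extension of $\varpi^ny$. For $f_i\in\cO[1/\varpi]$ we have
\[\val_b\Big(\sum_{0\leq i<e}f_i\varpi^{i/e}\Big)=\min_i\Big(\val_bf_i+\frac ie\Big).\]
So dividing by $\varpi^{n_v}$ along $X_v$ and taking residues maps the completed stalk of $\mathcal L_n$ at $x$ onto $E_x(n)$. The special fiber of $\mathcal L_n$ is therefore $I(E(n))$, and $\varpi^ny$ extends in $\J_\X^\fr$ exactly when $n\in\Sigma$. By Lemma \ref{lem:twist}, $\Sigma\cap\Q^V$ is nonempty and convex. It is dense in $\Sigma\cap\R^V$, which is a union of faces of a rational hyperplane arrangement. By \eqref{eq:local-family} and Proposition \ref{prop:conical}, $\Sigma$ is nonempty and connected.

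By \eqref{eq:local-family}, the component of $\U$ that contains $E(n)$ is a locally constant function of $n\in\Sigma$. It remains to show that every component of $\U$ contains some $E(n)$.

By Lemma \ref{lem:sn-components}, a given component contains $\U\cap Z_C$ for an admissible box $C=\prod_xC_x$. Let $\mathcal Z_x$ be the union of the closures of the $O_{B_x}^\times$-orbits of all the $E_x(n)$. By Lemmas \ref{lem:tiling} and \ref{lem:sn-span}, some finite integer combination of functions $\one_{P(E_x)}$, with $E_x\in\mathcal Z_x$ seminormal, equals $1$ on $C_x$. Each such $P(E_x)$ lies in a box of $A_x$, so it meets $C_x$ in a face or not at all. That face is the polytope of some $\ini_\epsilon E_x\in\mathcal Z_x$. Restricting to $C_x$ and multiplying over $x$, we write $\one_C$ as an integer combination of functions $\one_{P(E)}$ with $E\in Z_C\cap\prod_x\mathcal Z_x$.

Since $\mu_C(\one_C)=1$, one of these lattices $E$ lies in $\U$. It lies in the closure of the $O_B^\times$-orbit of some $E(n)$. As $\U$ is open and invariant, $E(n)\in\U$. The orbit closure is irreducible, so $E(n)$ lies in the same component of $\U$ as $E$.
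\end{proof}

\begin{thm}\label{thm:connected}
For every stability condition $\s$, we have $\iota(\J(\s))=1$. In particular, $\J(\s)$ and its good moduli space are nonempty and connected.
\end{thm}
\begin{proof}
The seminormalization $X^\sn$ has the same dual graph as $X$, so $\s$ defines a compactified Jacobian $\J'$ of $X^\sn$. Let $\U$ be the set of lattices of $\J(\s)$. By \eqref{eq:chi}, the set of lattices of $\J'$ is $\U\cap M^\sn$. So $\iota(\J(\s))=\iota(\J')$ by Lemma \ref{lem:sn-components}.

Each singularity of $X^\sn$ is a union of coordinate axes. This is a hyperplane section of the cone over a rational normal curve, so it is smoothable. A reduced projective curve whose singularities are smoothable has a smoothing \cite[Section 29]{Har}. Theorems \ref{thm:FPV} and \ref{thm:smoothable}, applied to $X^\sn$, now give $\iota(\J')=1$. The last claim follows from Proposition \ref{prop:U}(1).
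\end{proof}

\subsection{Constructing stability conditions from compactified Jacobians}
In this subsection we assume that $\iota(\J)=1$. For $W\in\BCon(G)$, we define
\begin{equation}\label{eq:s}
\s_W\coloneqq\min_{I\in\J}\chi(I_W)=\min_{E\in\U}h_E(W),\qquad\delta_W\coloneqq\s_W+\s_{W^c}-\chi.
\end{equation}
Let $\Omega_W=\U_{W,\s_W}$ be the set of lattices in $\U$ that attain the minimum. The key point is that one lattice attains several of these minima at once.

\begin{lem}\label{lem:extremal}
Let $W_1,W_2$ be as in Lemma \ref{lem:adapted}. There is a lattice $E_0\in\U$ with the following properties.
\begin{enumerate}
\item Each $\psi_{W_i}(P(E_0))$ is a point or an interval of length one.
\item For $W\in\{W_1,W_2,W_1^c,W_2^c\}$, we have $h_{E_0}(W)=\s_W$, and every connected component of $\Omega_W$ contains a $\Lambda$-translate of $E_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ be adapted to $W_1$ and $W_2$. Call a laminar polytope in $A_\tau$ a \textit{core} if it is admissible and has no admissible proper face. Let $P\subseteq A_\tau$ be an admissible laminar polytope, and choose a seminormal $E$ with $P(E)=P$. Since $\psi$ is injective on $A_\tau$, the $T$-orbits in $\overline{TE}$ correspond to the faces of $P$, and those in $\U$ correspond to the admissible faces. By Proposition \ref{prop:U}(3), exactly one of these orbits is closed in $\U$. So $P$ has exactly one face that is a core.

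Thus, for any laminar polytope $P\subseteq A_\tau$ in a box $C$, the number of faces of $P$ that are cores is $\mu_C(\one_P)$. By induction on the dimension, $\mu_C(\one_{P^\circ})$ is $1$ if $P$ is a core and $0$ otherwise. Adding over the cells of a subdivision, we obtain:
\begin{equation}\label{eq:core}
\text{a subdivision of an admissible $P\subseteq A_\tau$ into laminar polytopes contains exactly one core.}
\end{equation}

The poset $\cP_\tau^\ad$ is nonempty and connected by Proposition \ref{prop:tree}(1). Comparable elements have the same core face, so there is one core $C_0\in\cP_\tau$ that lies in every admissible cell of $\cP_\tau$. Cut $\cP_\tau$ along the hyperplanes $\psi_{W_i}\in\Z$ for $i=1,2$, and call the result $\cP'$. Its cells are laminar polytopes, because the two sets $\beta_{W_i}\cap B_{W_i}$ are equal or disjoint. Any core in $\cP'$ lies in an admissible cell of $\cP_\tau$. By \eqref{eq:core}, that cell contains only one core of $\cP'$, which must be the one in $C_0$. So $\cP'$ has a unique core $P_0$. Let $E_0$ be a seminormal lattice with $P(E_0)=P_0$. Then $E_0\in\U$, and (1) holds.

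For (2), let $j=\s_W$. By Proposition \ref{prop:tree}(2), a given component of $\Omega_W$ has a translate that contains some $E\in M_\tau$. Choose a cell of $\cP_\tau$ that contains $P(E)$, and let $P$ be its intersection with $\{\psi_W\leq j\}$. Then $P$ is an admissible laminar polytope and a union of cells of $\cP'$. By \eqref{eq:core}, it contains $P_0$. So $E$ and $E_0$ both lie in the irreducible set $\U\cap Z_P\subseteq\Omega_W$.
\end{proof}

\begin{proposition}\label{prop:axioms}
The function $\s$ in \eqref{eq:s} is a stability condition.
\end{proposition}
\begin{proof}
Let $E_0$ be as in Lemma \ref{lem:extremal}. On $P(E_0)$, the function $\psi_{W_i}$ has maximum $\s_{W_i}$ and minimum $\chi-\s_{W_i^c}=\s_{W_i}-\delta_{W_i}$. Taking $W_1=W_2=W$ shows that $\delta_W\in\{0,1\}$. For a partition $W_1,W_2,W_3$ into biconnected sets, we have $\psi_{W_3^c}=\psi_{W_1}+\psi_{W_2}$, and hence
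\begin{align*}
\s_{W_3^c}&\leq h_{E_0}(W_3^c)\leq\s_{W_1}+\s_{W_2},\\
\s_{W_3}&\leq h_{E_0}(W_3)\leq\chi-(\s_{W_1}-\delta_{W_1})-(\s_{W_2}-\delta_{W_2}).
\end{align*}
These are the two inequalities in \eqref{eq:triangle}.
\end{proof}

By definition $\J\subseteq\J(\s)$. To prove equality, we need to know that $\J$ contains the split sheaves that the degenerate sets predict. Write $\ini_W$ for $\ini_n$ with $n=\one_W\in\R^V$.

\begin{lem}\label{lem:split}
If $\delta_W=0$ and $E\in\Omega_W$, then $\ini_WE\in\U$.
\end{lem}
\begin{proof}
Let $\Omega'=\{E\in\Omega_W:\ini_WE\in\U\}$. On $\Omega_W$, the map $\ini_W$ projects the Pl\"ucker vector to the weights with $\psi_W=\s_W$. So it is continuous, and $\Omega'$ is open in $\Omega_W$. The set $\Omega'$ is invariant under $T$ and $\Lambda$. It contains the set $\Omega''$ of all $E\in\U$ such that $\psi_W=\s_W$ on all of $P(E)$, which is closed in $\U$ and $T$-invariant.

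We claim that $E\in\Omega_W$ lies in $\Omega'$ exactly when $\overline{TE}$ meets $\Omega''$. If $E\in\Omega'$, then $\ini_WE\in\overline{TE}\cap\Omega''$. The converse holds because $\Omega'$ is open and $T$-invariant. So if $\rho$ is the good quotient of $\U^N$, then $\Omega'\cap M^N=\Omega_W\cap\rho^{-1}(\rho(\Omega''\cap M^N))$. Hence $\Omega'$ is also closed in $\Omega_W$.

Take $E_0$ from Lemma \ref{lem:extremal} with $W_1=W_2=W$. Since $\delta_W=0$, it lies in $\Omega''$. By Lemma \ref{lem:extremal}(2), $\Omega'$ meets every component of $\Omega_W$. So $\Omega'=\Omega_W$.
\end{proof}

\begin{thm}\label{thm:equality}
If $\iota(\J)=1$, then $\J=\J(\s)$ for the stability condition $\s$ in \eqref{eq:s}.
\end{thm}
\begin{proof}
Let $\U_\s\supseteq\U$ be the set of lattices of $\J(\s)$. We claim that an orbit $TE$ that is closed in $\U$ is closed in $\U_\s$. If not, there is $n\in\Z^V$ such that $\langle n,\cdot\rangle$ is not constant on $P(E)$ and $\ini_nE\in\U_\s$.

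We can write $n=c+\sum_ic_i\one_{W_i}$ with $c$ constant, $c_i>0$, and $W_i\in\BCon(G)$, in such a way that $n_v>n_w$ whenever $v\in W_i$ is adjacent to $w\notin W_i$. To do so, first write $n$ as a constant plus a positive combination of the functions $\one_D$, where $D$ runs over the connected components of the proper upper level sets of $n$. Then use that $\one_D$ differs by a constant from $\sum\one_{V\setminus D'}$, where $D'$ runs over the connected components of $D^c$.

The components of $X$ through a point $x$ are pairwise adjacent. So each $B_x\cap B_{W_i}$ is empty or is an upper level set of $n$ on $B_x$. By the greedy algorithm, $\psi_{W_i}=h_E(W_i)$ on all of $P(E)_n$. Choose $W=W_i$ such that $\psi_W$ is not constant on $P(E)$. Since $\ini_nE\in\U_\s$, we have
\[h_E(W)\geq\s_W\quad\text{and}\quad\chi-h_E(W)\geq\s_{W^c}.\]
As $\delta_W\geq0$, both are equalities. So $\delta_W=0$ and $E\in\Omega_W$. By Lemma \ref{lem:split}, $\ini_WE\in\U$. This lattice lies in $\overline{TE}$ and has a smaller polytope than $E$, so $TE$ is not closed in $\U$. This proves the claim.

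Let $\rho:\U^N\to Y$ and $\rho_\s:\U_\s^N\to Y_\s$ be the good quotients. Suppose that a fiber of $\rho_\s$ meets $\U^N$. By the claim, its closed orbit lies in $\U^N$. Since $\U^N$ is open and invariant, the whole fiber lies in $\U^N$. So $\U^N$ is the preimage of the image of $Y\to Y_\s$, and this image is closed because $Y$ is proper. Thus $\U$ is open and closed in $\U_\s$. It is nonempty, and $\U_\s$ is connected by Theorem \ref{thm:connected}. Hence $\U=\U_\s$, and $\J=\J(\s)$ by Proposition \ref{prop:U}(1).
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\J$ be a compactified Jacobian of a connected reduced projective curve $X$. The following are equivalent.
\begin{enumerate}
\item $\J=\J(\s)$ for a stability condition $\s$.
\item $\iota(\J)=1$.
\end{enumerate}
If $X$ has a smoothing, they are also equivalent to each of the following.
\begin{enumerate}
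\item[(3)] $\J$ is smoothable along every smoothing of $X$.
\item[(4)] $\J$ is smoothable along some smoothing of $X$.
\end{enumerate}
The stability condition in (1) is unique, and it is given by $\s_W=\min_{I\in\J}\chi(I_W)$.
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is Theorems \ref{thm:connected} and \ref{thm:equality}. Theorem \ref{thm:FPV} shows that (1) implies (3). Clearly (3) implies (4), and (4) implies (2) by Theorem \ref{thm:smoothable}.

For the last claim, let $\s$ be a stability condition and let $W\in\BCon(G)$. We must find $I\in\J(\s)$ with $\chi(I_W)=\s_W$. Choose $\epsilon\in\R^V$ such that $\epsilon(V)=0$, no other nonempty sum of coordinates vanishes, and $\epsilon(W)<0$. Define $\s'$ by adding $1$ to $\s_{W'}$ for every degenerate $W'$ with $\epsilon(W')>0$. Then $\s'_{W'}+\s'_{W'^c}-\chi=1$ for all $W'\in\BCon(G)$. For a partition into three biconnected sets, the middle term of \eqref{eq:triangle} becomes $1$ or $2$, whether zero, one, or three of the parts were degenerate. So $\s'$ is a stability condition, with $\s'_W=\s_W$ and $\J(\s')\subseteq\J(\s)$.

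By Theorem \ref{thm:connected} and Proposition \ref{prop:axioms}, the minima \eqref{eq:s} over $\J(\s')$ form a stability condition $\s''\geq\s'$. Definition \ref{def:stability}(1) forces $\s''=\s'$. So some $I\in\J(\s')$ has $\chi(I_W)=\s_W$.
\end{proof}

In particular, the poset of smoothable compactified Jacobians of a smoothable curve depends only on its dual graph, and it is opposite to the poset of stability conditions studied in \cite{FPV1,Cre}. The theorem also applies to families, such as families of reduced spectral curves or of reduced curves in a linear system on a smooth surface.

\begin{corollary}
Let $\X\to Y$ be a flat projective family of connected reduced curves over an integral Noetherian scheme, with smooth generic fiber. Let $\J\subseteq\TF_{\X/Y}$ be an open substack that has a nonempty generic fiber and a good moduli space proper over $Y$. Then every geometric fiber of $\J$ is defined by a unique stability condition. If the curves have planar singularities, then $\J$ is defined by a unique relative stability condition in the sense of \cite{FPV1}.
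\end{corollary}
\begin{proof}
By properness, the generic fiber of $\J$ contains all line bundles of Euler characteristic $\chi$. The first claim may be checked after extending the algebraically closed ground field. After such an extension, any other geometric fiber of $\X$ is the special fiber of a smoothing pulled back from $Y$ along a dominant map. The fiber of $\J$ is smoothable along it, because good moduli spaces commute with base change. So Theorem \ref{thm:main} applies. For families with planar singularities, \cite[Theorem C(2)]{FPV1} states that a relative compactified Jacobian whose geometric fibers are defined by stability conditions is defined by a unique relative stability condition.
\end{proof}

\section{Tool and Computational Resource Disclosure}
The results in this paper were obtained and written up by an AI language model. No proof relies on a computer calculation.

\begin{thebibliography}{99}

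\bibitem{Alp} J. Alper, \textit{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem{AE} O. Amini and E. Esteves, \textit{Tropicalization of linear series and tilings by polymatroids}, arXiv:2405.04306.

\bibitem{Cap} L. Caporaso, \textit{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994), 589--660.

\bibitem{Cre} N. Crepeau, \textit{Stability conditions and subdivisions of Lawrence polytopes}, arXiv:2610.00591.

\bibitem{Est} E. Esteves, \textit{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001), 3045--3095.

\bibitem{FPV1} M. Fava, N. Pagani, and F. Viviani, \textit{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

\bibitem{FPV2} M. Fava, N. Pagani, and F. Viviani, \textit{A complete theory of smoothable compactified Jacobians of nodal curves}, arXiv:2412.03532.

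\bibitem{FPV3} M. Fava, N. Pagani, and F. Viviani, \textit{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455.

\bibitem{FS} A. Fink and D. E. Speyer, \textit{$K$-classes for matroids and equivariant localization}, Duke Math. J. 161 (2012), 2699--2723.

\bibitem{Fog} J. Fogarty, \textit{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson, and V. V. Serganova, \textit{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987), 301--316.

\bibitem{Har} R. Hartshorne, \textit{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem{HZ} J. Heinloth and X. Zhang, \textit{On the moment measure conjecture}, arXiv:2312.05951.

\bibitem{Hor} G. Horrocks, \textit{Fixed point schemes of additive group actions}, Topology 8 (1969), 233--242.

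\bibitem{Kap} M. M. Kapranov, \textit{Chow quotients of Grassmannians I}, I. M. Gelfand Seminar, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem{Lau} G. Laumon, \textit{Fibres de Springer et jacobiennes compactifi\'ees}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 515--563.

\bibitem{MRV} M. Melo, A. Rapagnetta, and F. Viviani, \textit{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017), 5341--5402.

\bibitem{OS} T. Oda and C. S. Seshadri, \textit{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem{PT1} N. Pagani and O. Tommasi, \textit{Geometry of genus one fine compactified universal Jacobians}, Int. Math. Res. Not. IMRN (2023).

\bibitem{PT2} N. Pagani and O. Tommasi, \textit{Stability conditions for line bundles on nodal curves}, arXiv:2309.08509.

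\bibitem{Sch} A. Schrijver, \textit{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem{Sim} C. T. Simpson, \textit{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. Inst. Hautes \'Etudes Sci. 79 (1994), 47--129.

\bibitem{Viv} F. Viviani, \textit{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\bibitem{Whi} N. L. White, \textit{The basis monomial ring of a matroid}, Adv. Math. 24 (1977), 292--297.

\bibitem{ZS} O. Zariski and P. Samuel, \textit{Commutative algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
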